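\documentclass[12pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IGr}{\operatorname{IGr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hss}{H^{\mathrm{ss}}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
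\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Spherical actions in positive characteristic]
{Spherical actions on flag varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$, let $H\subset G$ be a connected reductive subgroup, and let $X$ be a flag variety of $G$. We determine when $X$ is $H$-spherical. Up to isogeny and semisimplification, a spherical triple $(G,H,X)$ either comes from characteristic zero or belongs to an explicit list of exceptions, each of which involves a Frobenius twist or requires $p\le3$. This extends the classification of Avdeev and Petukhov to all characteristics. We also prove that a subgroup acting spherically is $G$-completely reducible unless $p=2$ and $G$ has type $\mathsf A$.
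\end{abstract}

\maketitle

\section{Introduction}

The ground field $\FF$ is algebraically closed of characteristic $p$. Unless the contrary is stated, $p>0$.

An irreducible variety acted on by a connected reductive group $H$ is called \textit{$H$-spherical} if a Borel subgroup of $H$ has a dense orbit in it. We consider the following problem:
\begin{itemize}
\item[(P)] for a simple group $G$, find all connected reductive subgroups $H$ and flag varieties $X$ of $G$ such that $X$ is $H$-spherical.
\end{itemize}
For $p=0$, Vinberg and Kimelfeld \cite{VK} showed that this amounts to finding the families of multiplicity free restrictions attached to parabolic subgroups. Solutions of (P) for $p=0$ are available in the following cases:
\begin{itemize}
\item[(C1)] $H$ is a Levi subgroup \cite{Lit,MWZ1,MWZ2,Stem} or a symmetric subgroup \cite{HNOO};
\item[(C2)] $G=\SL_n$ (Avdeev and Petukhov \cite{AP1}, building on the classification of spherical modules \cite{Kac,BR,Lea});
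\item[(C3)] $G=\Sp_{2n}$ or $\SO_n$ (Avdeev and Petukhov \cite{AP2});
\item[(C4)] $G$ is exceptional, $H$ is maximal, and $X$ has Picard number one \cite{Nie}.
\end{itemize}
For $p>0$, the closest work we know concerns two related conditions. Knop and R\"ohrle \cite{KR1,KR2}, after Brundan \cite{Bru}, classified the reductive subgroups having a dense orbit in the full flag variety. Irreducible subgroups with finitely many orbits on subspaces, or on singular lines, were studied by Guralnick, Liebeck, Macpherson, and Seitz \cite{GLMS} and by Rizzoli \cite{Riz}.

In this paper we remove the assumption $p=0$ from the classification (C3). More generally, for every simple $G$ and every $p$ we reduce (P) to characteristic zero, with a complete list of exceptions (Theorem~\ref{main}). The answer does depend on $p$. Frobenius twists produce infinite families for every $p$. For $p=3$ the group $\sF_4$ acts spherically on a quadric of dimension $23$. For $p=2$ the group $\sE_7$ acts spherically on a quadric of dimension $54$, and the short root subgroup of type $\sD_4$ in $\sF_4$ acts spherically on $\sE_6/P_1$. On the other hand, there are no exceptions when $X$ has Picard number at least two. Most of the irreducible modules in our list occur in \cite{GLMS,Riz} as modules with finitely many orbits, and the subgroups $\sG_2\times\Sp_2\subset\Sp_8$ and twisted $\SL_2\subset\SO_4$ occur in \cite{KR1}.

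Our starting point is the deformation argument of \cite{KR1}. It compares the characteristics, and it shows that the normal bundle criterion of Panyushev \cite{Pan}, which is central in \cite{AP2}, holds for $p>0$. In \cite{AP1,AP2} different flag varieties are compared through nilpotent orbits. We replace this tool by a count of orbits over finite fields, a device used in \cite{GLMS}, and by passing to subquotients of the natural module.

The branching rules of \cite{AP2} are not considered here. For classical $G$, our theorem and the tables in characteristic zero give an explicit answer to (P). For exceptional $G$, we find all the exceptions but do not tabulate the answer in characteristic zero.

The paper is organized as follows. Sections \ref{s:not} and \ref{s:pre} contain notation and background, the results are stated in \S\,\ref{s:res}, and the general tools are developed in \S\,\ref{s:tools}. The group $\SL_n$ is treated in \S\,\ref{s:sl}, the symplectic and orthogonal groups in \S\S\,\ref{s:blocks}--\ref{s:so}, and the exceptional groups in \S\,\ref{s:exc}. Complete reducibility is proved in \S\,\ref{s:cr}.

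\section{Notation and conventions}\label{s:not}

Subgroups are closed and reduced, $H$ is always connected reductive, and flag varieties have positive dimension. We use the following notation:

$B$ is a Borel subgroup of $H$, and $b(H)=\dim B$;

$H'$ is the derived subgroup of $H$, and $C$ is the connected center of $H$;

$L(\lambda)$ is the simple module with highest weight $\lambda$;

$\pi_i$ are the fundamental weights, numbered as in Bourbaki;

$V^{[q]}$ is the Frobenius twist of a module $V$ by a power $q$ of $p$;

$\Gr_k(V)$ is the variety of $k$-dimensional subspaces of $V$.

\noindent Thus $b(\SL_m)=m(m+1)/2-1$, $b(\Sp_{2m})=b(\SO_{2m+1})=m^2+m$, and $b(\SO_{2m})=m^2$. A pair $(H,V)$ is identified with the image of $H$ in $\GL(V)$.

When $G=\Sp(V)$ or $\SO(V)$ we put $d=\dim V$. Up to isogeny, we may and do assume $d\ge4$ in the symplectic case, $d\ge7$ in the orthogonal case, and $d$ even if $p=2$. In the orthogonal case, ``isotropic'' means that the quadratic form vanishes. We write $\IGr_k(V)$ for the variety of isotropic $k$-subspaces and $\IGr_{\max}(V)$ for any component of the variety of maximal isotropic subspaces. The symbol $\Omega(W)$ denotes $W\oplus W^*$ with the natural form for which both summands are isotropic.

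\section{Preliminaries}\label{s:pre}

\subsection{Spherical varieties and modules}\label{ss:sph}

A spherical variety has finitely many $B$-orbits \cite[Corollary~2.6]{Kn1}. Hence every $B$-stable irreducible subvariety has a dense $B$-orbit, and in particular has dimension at most $b(H)$. Sphericity passes to overgroups and to images of dominant equivariant rational maps. It is also reflected by such maps when they are generically finite. We use these facts without comment.

Let $V=V_1\oplus\dots\oplus V_r$ be a sum of simple $H$-modules. Two submodules are \textit{linked} if some simple factor of $H$ acts nontrivially on both. Linking generates an equivalence relation on the $V_i$; the sums over its classes are the \textit{components} of $V$. A \textit{twist} of $V$ is a module $V_1^{[q_1]}\oplus\dots\oplus V_r^{[q_r]}$. The Frobenius maps give an equivariant bijective morphism from $V$ to any twist, so twisting does not affect sphericity.

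Let $Z=(\FF^\times)^r$ act by scalars on the $V_i$. If $V$ is $H'Z$-spherical, then the rational invariants of $B\cap H'$ form the function field of a quotient torus $Z_V$ of $Z$. Its dimension is the codimension of a generic $(B\cap H')$-orbit, and it is the product of the corresponding tori for the components. The module $V$ is $H$-spherical if and only if $C\to Z_V$ is surjective.

We recall the classification for $p=0$ \cite{Kac,BR,Lea}; see \cite[\S\,5]{Kn2}. A module $V$ is $H'Z$-spherical if and only if the action of $H'$ on each component is in one of the following two lists.
\begin{itemize}
\item[(L1)] The natural modules of $\SL_m$ ($m\ge1$), $\Sp_{2m}$, $\SO_m$; the modules $\mathrm S^2\FF^m$, $\wedge^2\FF^m$ of $\SL_m$; the tensor products of natural modules for $\SL_m\times\SL_l$, $\Sp_{2m}\times\SL_2$, $\Sp_{2m}\times\SL_3$, $\Sp_4\times\SL_l$; and $(\Spin_7,\FF^8)$, $(\Spin_9,\FF^{16})$, $(\Spin_{10},\FF^{16})$, $(\sG_2,\FF^7)$, $(\sE_6,\FF^{27})$.
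\item[(L2)] The modules $\FF^m\oplus E$ and $(\FF^m)^*\oplus E$, where $E=\wedge^2\FF^m$ for $\SL_m$ or $E=\FF^m\otimes\FF^l$ for $\SL_m\times\SL_l$ ($l\ge1$); the modules $A_1\otimes\FF^2\oplus\FF^2\otimes A_2$ for $K_1\times\SL_2\times K_2$, where $K_i$ is $\SL(A_i)$ or $\Sp(A_i)$ and $\dim A_i\ge1$; and $(\Sp_{2m},\FF^{2m}\oplus\FF^{2m})$, $(\Spin_8,\FF^8_+\oplus\FF^8_-)$.
\end{itemize}
If both summands of a module $V$ in (L2) are self-dual for $H'$, then $\dim Z_V=2$.

\subsection{Isogenies and lifts}

An isogeny $\varphi\colon G\to G_1$ takes $(G,H,G/P)$ to $(G_1,\varphi(H),G_1/\varphi(P))$, and one triple is spherical if and only if the other is. Triples related by a chain of isogenies, in either direction, are \textit{isogenous}. Automorphisms and special isogenies are allowed.

We say that $H\subset G$ \textit{lifts} if there is a homomorphism $\mathcal H\to\mathcal G$ of split reductive groups over the Witt ring of $\FF$ whose special fiber has target $G$ and image $H$. Its geometric generic fiber, together with the flag variety of the same type as $X$, is a \textit{lift} of $(G,H,X)$. We call $(G,H)$, or just $H$, \textit{standard} if it is isogenous to a pair that lifts.

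A linear group $(H,V)$ is \textit{plain} if it is the image of a connected reductive group acting on a direct sum of simple Weyl modules. Plain groups lift. If the components of $V$ are plain then so is $V$, since subtori of a split torus lift.

\subsection{Complete reducibility and blocks}\label{ss:bl}

Following Serre, $H$ is \textit{$G$-completely reducible} ($G$-cr) if each parabolic subgroup containing $H$ has a Levi subgroup containing $H$; see \cite{BMR}. For any $H$, choose a parabolic subgroup $P$ minimal among those containing $H$, and let $\Hss$ be the projection of $H$ to a Levi subgroup of $P$. The group $\Hss$ is $G$-cr. For $G=\SL(V)$, it is the image of $H$ acting on the sum of the composition factors of $V$.

Let $G=\Sp(V)$ or $\SO(V)$ and let $H$ be $G$-cr. A minimal Levi subgroup containing $H$ gives a decomposition
\begin{equation}\label{dec}
V=\Omega(W_1)\perp\dots\perp\Omega(W_s)\perp V_0,
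\end{equation}
where the $W_i$ are simple and $V_0$ has no nonzero isotropic submodule. In particular, $C$ acts trivially on $V_0$. A \textit{block} is a nondegenerate simple module or a module $\Omega(W)$ with $W$ simple. A simple submodule of $V_0$ is either nondegenerate or a nonsingular line; the latter can be degenerate only if $p=2$ and $G=\SO(V)$. Therefore one of the following holds.
\begin{itemize}
\item The decomposition (\ref{dec}) refines to an orthogonal sum of blocks.
\item We have $p=2$, $G=\SO(V)$, and $H$ fixes a nonsingular vector $v\in V_0$. We then say that $H$ is of \textit{odd type}. The group $G_v\simeq\SO_{d-1}$ maps bijectively onto $\Sp(\overline V)$, where $\overline V=v^\perp/\FF v$. Isotropic subspaces of $\overline V$ lift uniquely to isotropic subspaces of $v^\perp$. So $\overline V$ is an orthogonal sum of blocks, which include the $\Omega(W_i)$.
\end{itemize}

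Two families of blocks will be needed. The \textit{transitive} blocks are $(\Sp_{2m},\FF^{2m})$ with $m\ge1$ and, for $p=2$, $(\sG_2,\FF^6)$. In each of them the nonzero vectors form the orbit of a highest weight vector, so they are spherical modules. The \textit{quadratic} blocks are
\begin{gather*}
(\SO_m,\FF^m)\ (m\ne2;\ m\text{ even if }p=2),\qquad(\Sp_{2m}\times\SL_2,\FF^{2m}\otimes\FF^2)\ (m\ge2),\\
(\Spin_7,\FF^8),\qquad(\Spin_9,\FF^{16}),\qquad(\sG_2,\FF^7)\ (p\ne2),\\
(\GL_m,\Omega(\FF^m))\ (m\ge1),\quad(\SL_m,\Omega(\FF^m))\ (m\ge3),\quad(\FF^\times\!\cdot\Sp_{2m},\Omega(\FF^{2m}))\ (m\ge2).
\end{gather*}
They are plain, and they are orthogonal in characteristic zero. A \textit{product} of blocks $(H_i,V_i)$ is the group $\prod H_i$ acting on the orthogonal sum of the $V_i$.

\begin{lemma}\label{lift}
Let $V$ be an orthogonal sum of blocks.

\textup{(a)} Suppose that $(H,V)$ is plain. If $p=2$, suppose also that the Weyl modules of the simple blocks have in characteristic zero the same type, symplectic or orthogonal, as $G$. Then $H$ lifts.

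\textup{(b)} Let $p=2$ and $G=\Sp(V)$. Suppose that no two blocks are linked, at most one is transitive, and the others are quadratic. Then the preimage of $H$ in $\SO_{d+1}$ lifts. In particular, $H$ is standard.
\end{lemma}

\begin{proof}
(a) The blocks $\Omega(W)$ lift with their forms. The lift of a self-dual simple Weyl module has a unimodular invariant form, which is symmetric or skew-symmetric. This settles the case $p\ne2$ and the symplectic case. If $p=2$ and the form is symmetric, then its reduction is alternating, since otherwise $x\mapsto\sqrt{(x,x)}$ would be a nonzero invariant linear form. So $(x,x)/2$ is integral. Its reduction is the only invariant quadratic form with the given polarization.

(b) By (a), the group acting on the sum of the quadratic blocks lifts as an orthogonal group. The transitive block, if present, comes from $\SO_{2m+1}$ or from $\sG_2\subset\SO_7$, and these are defined over $\mathbb Z$.
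\end{proof}

\subsection{Small modules and first cohomology}

The next lemma is read off from the tables of \cite{Lub} and Steinberg's tensor product theorem.

\begin{lemma}\label{small}
Let $H\subset\GL(V)$ be simple and irreducible, with $\dim V\le b(H)+2$. Then $(H,V)$ is a plain member of \textup{(L1)} or one of the self-dual modules in Table~\textup{\ref{tsmall}}. The unstarred entries of the table are plain.
\end{lemma}

\begin{table}[h]
\caption{}\label{tsmall}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$H$&$\sA_1$&$\sA_2$&$\sG_2$&$\sC_3$&$\sF_4$&$\sA_5$&$\sB_5$&$\sD_6$&$\sE_7$\\
\hline
$\dim V$&$4,\ 4^*$&$7^*$&$6^*$&$14,\ 13^*$&$26,\ 25^*$&20&32&32&56\\
\hline
$b(H)$&2&5&8&12&28&20&30&36&70\\
\hline
\end{tabular}
\end{table}

Here $4$ is $\mathrm S^3\FF^2$ with $p\ge5$, and $4^*$ is $\FF^2\otimes(\FF^2)^{[q]}$ with $q>1$. The entry $6^*$ occurs for $p=2$, and $7^*$, $13^*$, $25^*$ occur for $p=3$. The entry $14$ is $L(\pi_2)$ with $p\ne3$ or $L(\pi_3)$ with $p\ne2$.

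The lemma, together with the evident bound for tensor products, shows that a proper irreducible semisimple subgroup $K\subset\SL_m$ satisfies
\begin{equation}\label{irr}
b(K)\le m(m+2)/4<m(m-1)/2-1\qquad\text{for }m\ge5.
\end{equation}

\begin{lemma}\label{H1}
Let $E$ be a simple $H$-module with $H^1(H,E)\ne0$. Then $C$ acts trivially on $E$, and exactly one simple factor of $H$ acts nontrivially. If $(H,E)$ is the image of a simply connected simple group $K$ acting on a simple Weyl module, then $p=2$ and $K\simeq\Sp_{2m}$ for some $m\ge1$.
\end{lemma}

\begin{proof}
The first assertion follows from the K\"unneth formula and $H^1(H,\FF)=0$. Inflation along a surjection is injective on $H^1$, so for the second we may assume that $H=K$ and that $E$ is a Frobenius twist of a simple Weyl module $E_0$. Outside the stated case, the first Frobenius kernel $K_1$ has $H^1(K_1,\FF)=0$ \cite[II.12.2]{Jan}. Then inflation and restriction give $H^1(K,E)=H^1(K,E_0)$, which vanishes by \cite[II.4.13]{Jan}.
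\end{proof}

\section{Statement of the main results}\label{s:res}

\subsection{The classification}

\begin{theorem}\label{main}
Let $G$ be a simple group, let $H\subset G$ be a connected reductive subgroup, and let $X$ be a flag variety of $G$.

\textup{(a)} The variety $X$ is $H$-spherical if and only if it is $\Hss$-spherical.

\textup{(b)} If $X$ is $H$-spherical then $H$ is $G$-cr, unless $p=2$ and $G$ has type $\sA$.

\textup{(c)} Suppose that $H$ is $G$-cr. Then $X$ is $H$-spherical if and only if $(G,H,X)$ is isogenous to one of the following:
\begin{itemize}
\item[(1)] a triple that has a spherical lift to characteristic zero;
\item[(2)] a triple $(\SL(V),H,\PP(V))$ such that $(\FF^\times\!\cdot H,V)$ is as in Proposition~\textup{\ref{mod}};
\item[(3)] a triple in Table~\textup{\ref{tmain}}.
\end{itemize}
\end{theorem}

\begin{table}[h]
\caption{The exceptions ($q>1$ is a power of $p$)}\label{tmain}
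\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|>{\raggedright\arraybackslash}p{9.7cm}|}
\hline
No.&$p$&$G$&$X$&$(H,V)$\\
\hline
1&any&$\SO(V)$&$\IGr_1$&$(\Sp_{2l}\times\SL_2\times\Sp_{2m},\ \FF^{2l}\otimes\FF^2\perp(\FF^2)^{[q]}\otimes\FF^{2m})$, $l,m\ge1$\\
\hline
2&any&$\SO(V)$&$\IGr_1$&$(\Spin_8,\ \FF^8_+\perp(\FF^8_-)^{[q]})$\\
\hline
3&any&$\SO(V)$&$\IGr_{\max}$&$(\SL_2\times\SO_{2l},\ \FF^2\otimes(\FF^2)^{[q]}\perp\FF^{2l})$, $l\ge3$\\
\hline
4&3&$\SO(V)$&$\IGr_1$&the simple modules $(\SL_3,\FF^7)$, $(\Sp_6,\FF^{13})$, $(\sF_4,\FF^{25})$\\
\hline
5&2&$\SO(V)$&$\IGr_1$&the simple modules $(\SL_6,\wedge^3\FF^6)$, $(\Spin_{11},\FF^{32})$, $(\Spin_{12},\FF^{32})$, $(\sE_7,\FF^{56})$\\
\hline
6&2&$\SO(V)$&$\IGr_1$&$(K\times\SL_2,\ A\otimes\FF^2)$, where $(K,A)$ is $(\sG_2,\FF^6)$, $(\Spin_7,\FF^8)$, or $(\SO_{2m},\FF^{2m})$ with $m\ge2$\\
\hline
7&2&$\SO(V)$&$\IGr_1$&$H$ is of odd type and $(H,\overline V)$ is a product of transitive blocks\\
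\hline
8&2&$\SO(V)$&$\IGr_{\max}$&as in Case 7, the product being $\Sp_{2l}\times\Sp_{2m}$, $\Sp_{2l}\times\Sp_2\times\Sp_2$, or $\sG_2\times\Sp_2$\\
\hline
9&2&$\Sp(V)$&$\PP(V)$&a product of transitive blocks and at most one quadratic block\\
\hline
10&2&$\Sp(V)$&$\IGr_{\max}$&$(\sG_2\times\Sp_2,\ \FF^6\perp\FF^2)$\\
\hline
11&2&$\SL(V)$&$\Gr_2$&$(\sG_2,\FF^6)$\\
\hline
12&2&$\sE_6$&$\sE_6/P_1$&$H$ is the subgroup $\sC_4$ of $\sF_4$, or its short root subgroup $\widetilde\sD_4$\\
\hline
\end{tabular}
\end{table}

The alternatives in (c) are not claimed to be disjoint. The restriction in (b) is necessary: for $p=2$, the subgroup $\SO_{2m+1}\subset\SL_{2m+1}$ acts spherically on $\PP^{2m}$ but is not completely reducible.

\begin{corollary}
Let $H$ be $G$-cr and let $X$ be $H$-spherical. Then $H$ is standard if $X$ has Picard number at least two. The same holds if $p\ge5$ and $X$ is not a projective space, a quadric, or a spinor variety.
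\end{corollary}

\subsection{Projective spaces}

For $p=2$, call a component of a semisimple module \textit{special} if $H'$ acts on it as one of
\[
(\sG_2,\FF^6),\qquad(\Sp_4,\ L(q\pi_1)\oplus L(q'\pi_2)),\qquad(\Sp_6,\ L(q\pi_1)\oplus L(q'\pi_3)),
\]
where $q,q'\ge1$ are powers of $2$. Form an $(H'\times C)$-module $V^\flat$ from $V$ as follows. Delete the special components of the first kind. In the other special components, replace each summand by a line on which $C$ acts by the same character. For $p\ne2$ put $V^\flat=V$.

\begin{proposition}\label{mod}
A semisimple module $V$ is spherical if and only if some twist of $V^\flat$ is plain and lifts to a spherical module in characteristic zero.
\end{proposition}

\begin{remark}
When combining Theorem~\ref{main} with the table for quadrics in \cite[\S\,4.4]{AP2} (arXiv version), one should also allow $m=1,2$ in the entry $\SL_l\times\SL_m\times\FF^\times$. This follows from \S\,\ref{ss:sph} and the description of quadrics with two blocks in the proof of Proposition~\ref{quad}.
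\end{remark}

\section{Main tools}\label{s:tools}

\subsection{Deformations}

The proof of the following proposition is that of \cite[Theorem~3.4]{KR1}, where it is stated for homogeneous spaces.

\begin{proposition}\label{def}
Let $R$ be a discrete valuation ring with residue field $\FF$, let $\mathcal H$ be a split reductive $R$-group, and let $\mathcal E$ be an $\mathcal H$-module, free of finite rank. Let $\mathcal X\subset\PP(\mathcal E)$ be a stable locally closed subscheme, smooth over $R$, with nonempty irreducible geometric fibers. Then the special fiber is spherical if and only if the geometric generic fiber is.
\end{proposition}

\begin{proof}
If the special fiber is spherical, apply semicontinuity to the dimension of the stabilizers in a Borel subgroup. Suppose it is not. By Rosenlicht's theorem it has a nonconstant Borel-invariant rational function. By the Lie--Kolchin theorem this function is a ratio $s_1/s_2$ of semi-invariants of the same degree and weight in the homogeneous coordinate ring. By \cite[Lemma~3.2]{KR1}, a semi-invariant on a closed stable subscheme of an affine scheme has a power that extends to a semi-invariant. Apply this to $\mathcal H\times\mathbb G_m$ and the cone over the closure of $\mathcal X$. We obtain extensions $t_1,t_2$ of $s_1^N,s_2^N$, of equal degree and weight. If the generic fiber were spherical, we would have $c_1t_1=c_2t_2$ with $c_i\in R$ and some $c_i$ a unit. Then $s_1/s_2$ would be constant.
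\end{proof}

\begin{corollary}\label{cdef}
\textup{(a)} A triple $(G,H,X)$, or a module, that lifts is spherical if and only if its lift is.

\textup{(b)} Theorem~\textup{\ref{main}(a)} holds. A module is spherical if and only if the sum of its composition factors is.

\textup{(c)} Let $Y=Hy$ be a closed orbit in a smooth irreducible projective $H$-variety $X$, and let $M$ be a Levi subgroup of the reduced stabilizer of $y$. Then $X$ is $H$-spherical if and only if the normal module $N=T_yX/T_yY$ is $M$-spherical.
\end{corollary}

\begin{proof}
Part (a) is immediate; a module $V$ is regarded as an open subset of $\PP(V\oplus\FF)$. For (b), the projection to a Levi subgroup is the value at $t=0$ of a family of homomorphisms $h\mapsto\lambda(t)h\lambda(t)^{-1}$, where $\lambda$ is a cocharacter. Take $R=\FF[t]_{(t)}$. For (c), the deformation to the normal cone replaces $X$ by the normal bundle of $Y$. Choose $B$ so that $By$ is open in $Y$ and $B_y$ is a Borel subgroup of $M$. A dense $B$-orbit in the bundle then corresponds to a dense $B_y$-orbit in $N$.
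\end{proof}

Thus, to prove Theorem~\ref{main}(c) we must show that the triples in (2) and (3) are spherical, and that $H$ is standard in every other spherical triple. \textit{In \S\S\,\textup{\ref{ss:desc}--\ref{s:exc}} the subgroup $H$ is assumed to be $G$-cr.}

\subsection{Comparing flag varieties}\label{ss:desc}

Flag varieties of $\Sp(V)$ and $\SO(V)$ are of three \textit{kinds}: $\IGr_1(V)$, $\IGr_{\max}(V)$, and all the others, which we call \textit{intermediate}.

\begin{lemma}\label{desc}
Let $X$ be $H$-spherical.

\textup{(a)} If $G=\SL(V)$ then $\PP(V)$ is $H$-spherical. If moreover $\dim V\ge4$ and $X\ne\PP(V),\PP(V^*)$, then $\Gr_2(V)$ is $H$-spherical.

\textup{(b)} If $G=\Sp(V)$ or $\SO(V)$ and $X$ is intermediate, then $\IGr_1(V)$ is $H$-spherical.
\end{lemma}

\begin{proof}
Write $X=G/P$ and let $G/Q$ be the variety in the conclusion. We claim that every simple module of the Weyl group $W$ with a nonzero $W_Q$-fixed vector has a nonzero $W_P$-fixed vector. In (a) this is Young's rule. In (b), let $n$ be the rank of $G$. The nontrivial modules in question are the reflection module and the $(n-1)$-dimensional standard module of the quotient $S_n$ of $W$. The first has a fixed vector because $P\ne G$. The second has one because $W_P$ is not transitive on $\{1,\dots,n\}$.

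By \S\,\ref{ss:bl}, the embedding of $H$ is determined by highest weights. So we may assume that $G,P,Q,H,B$ are defined and split over a finite field and that $\FF=\overline{\FF}_p$. Since $B$ has finitely many orbits on $G/P$, Lang's theorem bounds the number of $B(\FF_q)$-orbits on $(G/P)(\FF_q)$ independently of $q$. The complex permutation module on this set is a sum of principal series modules indexed by simple $W$-modules $\chi$, with multiplicities $\dim\chi^{W_P}$ \cite{CIK}. By the claim, the permutation module for $Q$ embeds in $|W|$ copies of that for $P$. Taking $B(\FF_q)$-invariants bounds the number of orbits on $(G/Q)(\FF_q)$. Hence $B$ has finitely many orbits on $G/Q$.
\end{proof}

\subsection{Contractions}

Let $G=\Sp(V)$ or $\SO(V)$. If $F\subset V$ is a $B$-stable isotropic subspace, we say that $V$ \textit{contracts} to $V'=F^\perp/F$. As $B$ is connected and solvable, each $B$-stable orthogonal summand can be contracted to any smaller dimension of the same parity. If the summand has an invariant quadratic form with the given polarization, we can choose $F$ so that this form descends. A summand $\Omega(W)$ contracts to $\Omega(W')$ with $W'$ of any smaller dimension.

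\begin{lemma}\label{contr}
If $X$ is $H$-spherical, then $B$ has finitely many orbits on a flag variety of $V'$ of the same kind as $X$. For the intermediate kind we assume $\dim V'\ge6$.
\end{lemma}

\begin{proof}
Let $n,n'$ be the Witt indices of $V,V'$. Let $k-\dim F\le j\le\min(k,n')$. The map $U\mapsto(U+F)/F$ is a $B$-equivariant surjection from the set of isotropic $k$-subspaces $U\subset F^\perp$ with $\dim(U\cap F)=k-j$ onto $\IGr_j(V')$. This settles the first two kinds. An intermediate $X$ maps onto $\IGr_k(V)$ with $2\le k\le n-1$, or onto a variety of flags $\ell\subset U$ of dimensions $1,n$. In the first case take $j=\min(k,n'-1)$. In the second use the flags with $F\subset U$ and $\ell\not\subset F$.
\end{proof}

So the image of $B$ in $\GL(V')$ has at least the following dimension, where $e=\dim V'$.
\begin{center}\small
\begin{tabular}{|c|c|c|c|}
\hline
&$\IGr_1$&$\IGr_{\max}$&intermediate\\
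\hline
symplectic&$e-1$&$e(e+2)/8$&$2e-5$\\
\hline
orthogonal&$e-2$&$e(e-2)/8$ for even $e$, $(e^2-1)/8$ for odd $e$&$2e-7$\\
\hline
\end{tabular}
\end{center}
When we exclude a case by contraction, we record the violated bound as $(x<y)$. Here $x$ is an upper bound for the dimension of the image of $B$, and $y$ is the required dimension.

\section{Classification in the linear case}\label{s:sl}

\subsection{Spherical modules}

\begin{lemma}\label{sev}
In Case \textup{4} of Table~\textup{\ref{tmain}}, the variety $\IGr_1(V)$ is spherical and $\PP(V)$ is not.
\end{lemma}

\begin{proof}
Write $\dim V=3a+1$ with $a=2,4,8$. The highest weight $\lambda$ is the highest short root, and the nonzero weights are the short roots. The coroot $\lambda^\vee$ defines a grading $V=V_2\oplus\dots\oplus V_{-2}$ with dimensions $1,a,a-1,a,1$. There are $2a-1$ roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle>0$, and these numbers equal $1$ or $2$. Hence the lines $e_{-\alpha}V_2$ are nonzero, and they span $V_1\oplus V_0$. At $y=V_2$ the normal module in the quadric is therefore $N=V_{-1}\otimes V_2^*$. In $\PP(V)$ it has one additional line.

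For $a=2$, the group $M$ is a two-dimensional torus acting on $N$ with independent weights. For $a=4,8$, its center is one-dimensional and it acts on $N$ as $\FF^\times\!\cdot\SO_4$ and $\FF^\times\!\cdot\Spin_7$, respectively. In each case $N$ is spherical and the center of $M$ has dimension $\dim Z_N$. So the sum of $N$ and a line is not spherical.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{mod}}]
In Steps 1--3 we assume that $V$ is $H'Z$-spherical.

\textit{Step 1: each simple summand is a plain member of \textup{(L1)} or is $(\sG_2,\FF^6)$.}
Write the summand as a tensor product over the simple factors. For each tensor factor $E$, the space $\PP(E)$ is spherical, as one sees by fixing highest weight vectors in the others. So $\dim E$ is at most one more than the dimension of a Borel subgroup of its group. By Lemmas \ref{small} and \ref{sev}, $E$ is plain or is $(\sG_2,\FF^6)$. In the latter case there is no other tensor factor. Indeed, otherwise $B$ would act on a stable subspace $\FF^6\otimes\FF^2$ through a group of dimension at most $11$. Now apply Corollary~\ref{cdef}(a).

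\textit{Step 2: a simple factor $K$ acts nontrivially on at most two summands.}
Otherwise the closed orbits in the projectivized summands give a spherical variety $K/P_1\times K/P_2\times K/P_3$, where the $P_i$ are proper parabolic subgroups containing a common Borel subgroup. The lowest root has multiplicity two in the normal module at the base point. This module therefore has two isomorphic composition factors, so it is not spherical.

\textit{Step 3: each component is special or has a plain twist.}
Let $K$ link $V_1$ and $V_2$. It is not of type $\sG_2$, since then $\dim(V_1\oplus V_2)\ge12>b(\sG_2)+2$. By (L1) and the classification of isogenies, we can replace $K$ by a cover so that it acts on both summands through Frobenius twists of simple Weyl modules, with one exception. The exception is $p=2$, $K=\Sp_{2m}$ with $2\le m\le4$, and
\[
V_1=L(q\pi_1)\otimes E_1,\qquad V_2=L(q'\pi_m)\otimes E_2,
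\]
where other factors act on the $E_i$. If some $E_i$ has dimension at least two, replace it by a $B$-stable plane and the other by a $B$-stable line. This gives $4m+2^m\le m^2+m+4$, which is false. Hence both $E_i$ are lines, and $2m+2^m\le m^2+m+2$ forces $m\le3$. The component is then special.

For any other component, form a graph whose vertices are the summands and whose edges are the linking factors. Choose a spanning tree, and enlarge $H$ by letting each remaining linking factor act independently on its two summands. On a tree we can twist the summands so that the two Frobenius powers at each edge agree. The result is plain, so it lies in (L1) or (L2). In particular there are at most two vertices. If there were two edges, both summands would be tensor products. Applying (L2) to each edge would show that both factors are $\SL_2$ and both summands have dimension $4$. This is impossible, as $8>4+2$. So the graph was already a tree.

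\textit{Step 4: the special components.}
The module $(\sG_2,\FF^6)$ is spherical and has trivial $Z_V$. For the other two kinds, $K=\Sp_{2m}$ is transitive on $\PP(L(\pi_1))$. So $\PP(L(\pi_1))\times\PP(L(\pi_m))$ is spherical if and only if the second factor is spherical for the Levi subgroup $\FF^\times\times\Sp_{2m-2}$. For $m=2,3$ this subgroup acts on $L(\pi_m)$ as $(\FF^\times\!\cdot\Sp(E),\Omega(E))$ with $\dim E=2,4$. By (L2) and Corollary~\ref{cdef}(a), the space $\PP(\Omega(E))$ is spherical. Thus these components are $H'Z$-spherical. Their dimensions $8$ and $14$ equal $b(K)+2$, so $\dim Z_V=2$, as for a sum of two lines.

By \S\,\ref{ss:sph}, it follows that $V$ is spherical if and only if $V^\flat$ is. Step 3 and Corollary~\ref{cdef}(a) complete the proof.
\end{proof}

The proposition and the last sentence of \S\,\ref{ss:sph} give the following.

\begin{corollary}\label{selfdual}
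If $V_1,V_2$ are linked simple modules, both self-dual for $H'$, then $\PP(V_1\oplus V_2)$ is not $H'$-spherical.
\end{corollary}

\subsection{The other flag varieties}

\begin{proposition}
Theorem~\textup{\ref{main}(c)} holds for $G=\SL(V)$.
\end{proposition}

\begin{proof}
If $\dim V\le3$ then $H$ is plain. The cases $X=\PP(V),\PP(V^*)$ are covered by Proposition~\ref{mod}. Let $\dim V\ge4$ and let $X$ be any other spherical flag variety. By Lemma~\ref{desc}, both $\PP(V)$ and $\Gr_2(V)$ are spherical. So $H$ is plain unless a summand $(\sG_2,\FF^6)$ occurs or two summands are linked.

Suppose that the complement of a simple summand $V_1$ contains a $B$-stable plane $F$. The open subset $\Hom(F,V_1)$ of $\Gr_2(V_1\oplus F)$ has a dense $B$-orbit. Thus $V_1\otimes\FF^2$ is spherical for $H\times\GL_2$. By Step 1 and (L1), the group $H'$ acts on $V_1$ as $\SL(V_1)$ or $\Sp(V_1)$.

This applies to both members of a linked pair $V_1,V_2$. If they form a special component, the group is $\Sp_4$, and $\dim\Gr_2(V_1\oplus V_2)=12$ is too large. Otherwise we may enlarge the linking factor to $\SL(V_1)$ and assume that $V_2$ is a twist of $V_1$ or $V_1^*$. The normal module of $\Gr_2(V_1)\subset\Gr_2(V_1\oplus V_2)$ at a point $U$ is $\Hom(U,V_2)$. It has a four-dimensional submodule on which $M$ acts through $\SL_2$ and scalars, so it is not spherical.

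If $(\sG_2,\FF^6)$ is a summand, it follows that $\dim V\le7$. As $\dim\Gr_2(\FF^7)=10>9$, in fact $V=\FF^6$. The bound $\dim X\le8$ leaves $\Gr_2(V)$ and its dual, which is Case 11.

Conversely, the closed $\sG_2$-orbit in $\Gr_2(\FF^6)$ has dimension $5$, and $M\simeq\GL_2$. The module $V|_{M'}$ has composition factors $\FF^2,(\FF^2)^{[2]},\FF^2$. So the tangent space has composition factors of dimensions $4,2,1,1$, with nonzero central characters. The normal module has factors of dimensions $2$ and $1$, and is spherical.
\end{proof}

\section{Auxiliary results on blocks}\label{s:blocks}

\begin{lemma}\label{Pblocks}
\textup{(a)} For a block $V_1$, the space $\PP(V_1)$ is spherical if and only if $V_1$ is transitive or quadratic.

\textup{(b)} Let $V_1,V_2$ be linked blocks with $\PP(V_1)\times\PP(V_2)$ spherical. Then both are simple, and $\PP(V_1\oplus V_2)$ is not spherical. If both are quadratic, their sum is as in Case \textup{1} or \textup{2} of Table~\textup{\ref{tmain}}, with $q\ge1$.
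\end{lemma}

\begin{proof}
(a) Apply Proposition~\ref{mod}. A simple block is $(\sG_2,\FF^6)$ or a plain self-dual member of (L1). For $\Omega(W)$, the list (L2) shows that $H'$ acts on $W$ as $\SL(W)$ or $\Sp(W)$. If $W$ is self-dual for $H'$ then $\dim Z_{\Omega(W)}=2$, so $C$ must act nontrivially. The sphericity of $\PP(V_1)$ for the quadratic blocks follows from characteristic zero \cite[\S\,3.6]{AP2}.

(b) The blocks are simple by Step 2 in the proof of Proposition~\ref{mod}. The rest follows from Corollary~\ref{selfdual} and (L2).
\end{proof}

\begin{lemma}\label{Mblocks}
Let $V$ be an orthogonal sum of blocks with $\IGr_{\max}(V)$ spherical. In the orthogonal case assume $d\ne8$. Then no two blocks are linked, and each block is one of the following:
\begin{itemize}
\item a natural module of $\Sp_{2m}$ or $\SO_m$, or $(\Spin_7,\FF^8)$, $(\sG_2,\FF^7)$, $(\sG_2,\FF^6)$;
\item $\Omega(W)$, where the image of $H$ in $\GL(W)$ contains $\SL(W)$, and equals $\GL(W)$ in the symplectic case;
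\item in the orthogonal case only, $(\SL_2,\FF^2\otimes(\FF^2)^{[q]})$ with $q>1$.
\end{itemize}
\end{lemma}

\begin{proof}
For a sum $V'$ of blocks, let $b(V')$ be the dimension of the image of $B$ in $\GL(V')$. Contracting the complement as far as possible gives
\begin{equation}\label{e1}
b(V')\ge\dim\IGr_{\max}(V').
\end{equation}
In the orthogonal case, if $V'\ne V$ and $\dim V'=2m$, we can instead contract the complement to dimension $1$ or $2$. This gives
\begin{equation}\label{e2}
b(V')\ge m(m+1)/2-1.
\end{equation}

Consider a block $\Omega(W)$. In the symplectic case apply (\ref{e1}). In the orthogonal case with $V=\Omega(W)$, apply (\ref{e1}) and (\ref{irr}). Otherwise apply (\ref{e2}): a proper irreducible semisimple subgroup of $\SL(W)$ has both smaller rank and fewer positive roots than $\SL(W)$.

Next let $V'$ be a simple block on which $H$ acts through a simple group. Then (\ref{e1}) implies $\dim V'\le b(V')+2$. (For orthogonal blocks of dimension $4$ or $6$, use that a simple group has $b=2$ or $b\ge5$.) Checking the modules of Lemma~\ref{small} against (\ref{e1}) leaves those in the statement.

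If the group is not simple, write $V'=A\otimes A'$ with self-dual factors of dimensions $a\ge a'\ge2$. Then $b(V')\le(a^2+2a+a'^2+2a')/4$. For $a'\ge3$ this is less than $3a(3a-2)/8$, contrary to (\ref{e1}). For $a'=2$, inequality (\ref{e1}) gives $a=2$ in the symplectic case. In the orthogonal case $A$ is symplectic, and (\ref{e1}) gives $a\in\{2,4\}$. The value $a=2$ gives $\SO_4$. The value $a=4$ gives $b(V')\le8$, contrary to (\ref{e2}).

Finally, let $K$ link blocks $V_1,V_2$ of dimensions $d_1\le d_2$, and put $V'=V_1\perp V_2$. If $K$ has rank at least two, then $b(V')\le b(K)+2$. In the symplectic case $d_1\ge4$ and $b(K)+2\le(d_1^2+2d_1)/4+2<d_1(d_1+1)/2$. In the orthogonal case $d_1\ge5$ and $b(K)+2\le d_1^2/4+2<d_1(d_1-1)/2$. Both contradict (\ref{e1}).

If $K$ has rank one, then $d_2\le4$ and $b(V')\le b(V_1)+b(V_2)-2$. In the symplectic case $\dim V'=4,6,8$ and $b(V')\le2,4,6$, whereas (\ref{e1}) requires $3,6,10$. In the orthogonal case $\dim V'=6,7,8$ and $b(V')\le2,4,6$, whereas (\ref{e1}) and (\ref{e2}) require $3,6,9$.
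\end{proof}

\section{Classification in the symplectic case}\label{s:sp}

Let $G=\Sp(V)$. The next two propositions prove Theorem~\ref{main}(c) for this group.

\subsection{Spherical actions on $\PP(V)$}

\begin{proposition}\label{spP}
The space $\PP(V)$ is spherical if and only if $(H,V)$ is a product of transitive blocks and at most one quadratic block. For $p\ne2$ all these subgroups lift.
\end{proposition}

\begin{proof}
If $\PP(V)$ is spherical, then by Lemma~\ref{Pblocks} the blocks are transitive or quadratic, and no two are linked. Two quadratic blocks would give a nonconstant invariant ratio of quadratic forms. Conversely, transitive blocks are spherical modules, and a quadratic block becomes spherical after adding the scalars. The last assertion is Lemma~\ref{lift}(a).
\end{proof}

\subsection{Completion of the classification}

\begin{proposition}\label{spX}
Let $X\ne\PP(V)$ be spherical. If $p\ne2$ then $H$ lifts. If $p=2$, then $H$ satisfies the hypotheses of Lemma~\textup{\ref{lift}(b)}, or is a product of blocks $(\Sp_{2m_i},\FF^{2m_i})$, or we are in Case \textup{10} of Table~\textup{\ref{tmain}}. The triple in Case \textup{10} is spherical.
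\end{proposition}

\begin{proof}
The blocks are transitive or quadratic, and no two are linked. For $X=\IGr_{\max}(V)$ this is Lemma~\ref{Mblocks}. For intermediate $X$ it follows from Lemma~\ref{desc} and Proposition~\ref{spP}. By Lemma~\ref{lift}, we may assume that $p=2$ and that at least two blocks are transitive.

If there is also a quadratic block, contract it and two transitive blocks to planes, and the rest to zero. Then $B$ acts through $\SO_2\times\Sp_2\times\Sp_2$, which is impossible ($5<6$). So $H$ is a product of transitive blocks. Suppose that one of them is $(\sG_2,\FF^6)$. Contracting its complement to a plane excludes intermediate $X$ ($10<11$). For $X=\IGr_{\max}(V)$, the complement cannot be contracted to dimension $4$ ($14<15$). It is therefore a plane, which is Case 10.

In Case 10, take $y=U_1\oplus U_2$, where $U_1\subset\FF^6$ and $U_2\subset\FF^2$ are the $B$-stable Lagrangian subspaces. The $\sG_2$-orbit of $U_1$ has codimension one in $\IGr_3(\FF^6)$. Hence $N$ has the composition factors of $U_1^*\otimes U_2^*$ and one more line. Here $M\simeq\GL_2\times\FF^\times$. Let $\chi$ and $\psi$ be characters of the center of $\GL_2$ and of $\FF^\times$, respectively, chosen so that the factors of $N$ are a plane of central weight $\chi+\psi$ and lines of weights $2\chi+\psi$ and $c\chi$, with $c>0$. The last two weights are independent, so $N$ is spherical.
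\end{proof}

\section{Classification in the orthogonal case}\label{s:so}

Let $G=\SO(V)$. The next three propositions prove Theorem~\ref{main}(c) for this group.

\subsection{Spherical actions on the quadric}

\begin{proposition}\label{quad}
If $X=\IGr_1(V)$ is spherical, then $H$ lifts or is as in one of Cases \textup{1, 2, 4--7} of Table~\textup{\ref{tmain}}. In all these cases $X$ is spherical.
\end{proposition}

\begin{proof}
\textit{Odd type.} Projection from $v$ is a finite surjection $X\to\PP(V/\FF v)$. By Corollary~\ref{cdef}(b), $X$ is spherical if and only if $\PP(\overline V\oplus\FF)$ is, that is, if and only if $\overline V$ is a spherical $H$-module. A quadratic block has a nonconstant invariant. So by Proposition~\ref{spP} this holds exactly in Case 7.

From now on $V=V_1\perp\dots\perp V_r$ is a sum of blocks. If $r\ge3$, the ratio of the quadratic forms of $V_1$ and $V_2$ is a nonconstant invariant on $X$. So $r\le2$.

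\textit{Two blocks.} As in \cite[\S\,7.2]{AP2}, we use the rational map $X\dashrightarrow\PP(V_1)\times\PP(V_2)$, which is dominant and generically finite. If $X$ is spherical, both blocks are quadratic. By Lemmas \ref{lift} and \ref{Pblocks}, either $H$ lifts or we are in Case 1 or 2. In those cases $V$ is a twist of a plain member of (L2), so $X$ is spherical.

\textit{One block $\Omega(W)$.} The subvariety $\PP(W)\subset X$ is spherical, so $W$ is plain or is $(\sG_2,\FF^6)$. The latter is impossible, since then $b(H)\le9<\dim X$. Hence $H$ lifts.

\textit{One simple block, $H$ simple.} Here $d\le b(H)+2$. By Lemmas \ref{small} and \ref{lift}, either $H$ lifts or we are in Case 4 or 5. Case 4 is Lemma~\ref{sev}.

In Case 5, the invariant alternating form is the polarization of an invariant quadratic form. Indeed, the obstruction lies in $H^1(H,(V^*)^{[2]})$, which vanishes by Lemma~\ref{H1}. Let $H$ be $\SL_6$, $\Spin_{12}$, or $\sE_7$, and let $y$ be the highest weight line. The minuscule module $V$ has an $M$-stable grading $E_0\oplus E_1\oplus E_2\oplus E_3$ with $E_0=y$ and dimensions $1,a,a,1$, where $a=9,15,27$. We have $T_y(Hy)=E_1\otimes E_0^*$, so $N=E_2\otimes E_0^*$. This is $(\SL_3\times\SL_3,\FF^3\otimes\FF^3)$, $(\SL_6,\wedge^4\FF^6)$, or $(\sE_6,\FF^{27})$, with the center of $M$ acting by nontrivial scalars. All three are spherical.

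The subgroup $\Spin_{11}\subset\Spin_{12}$ has the same closed orbit. For it, $N$ has the composition factors of $(\GL_5,\wedge^4\FF^5\oplus\wedge^3\FF^5)$, a plain member of (L2). In characteristic zero the basic semi-invariants of this module have, up to duality, the weights $\pi_4$, $\pi_3$, $\pi_2+\pi_5$, $\pi_1+\pi_5$, $2\pi_5$, where $\pi_5=\det$. These are independent, so $N$ is spherical.

\textit{One simple block, $H$ not simple.} Write $V=A\otimes A'$, where complementary nontrivial normal subgroups act on $A$ and $A'$. If $w\in A'$ is a highest weight vector, then $A\otimes w$ is isotropic, so $\PP(A)$ is spherical. Likewise $\PP(A')$ is spherical. For $p\ne2$ it follows that $V$ is plain, and $H$ lifts.

Let $p=2$. Then $H\subset\Sp(A)\otimes\Sp(A')\subset G$. If both factors have dimension at least $4$, contract $V$ to $\FF^4\otimes\FF^4$; this is impossible ($12<14$). So $H=K\times\SL_2$ and $V=A\otimes\FF^2$. The quadratic form sends $x\otimes e_1+x'\otimes e_2$ to the symplectic product of $x$ and $x'$. The generic orbits of the Borel subgroup of $\SL_2$ on $X$ are the fibers of the map to isotropic flags $\langle x'\rangle\subset\langle x,x'\rangle$. Thus $X$ is spherical if and only if $K$ acts spherically on the variety $Y$ of these flags, which has dimension $2\dim A-4$.

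By Lemma~\ref{Pblocks}, $(K,A)$ is a simple transitive or quadratic block. If $K=\Sp(A)$ then $H$ lifts. The block $\FF^{2m}\otimes\FF^2$ with $m\ge2$ would give a factorization of $V$ that we have just excluded. The group $\Spin_9$ has $b=20<\dim Y$. The remaining groups are those of Case 6. Under the isogeny $\SO_{2m+1}\to\Sp_{2m}$ they come from $\sG_2\subset\SO_7$, $\Spin_7\subset\SO_9$, and $\SO_{2m}\subset\SO_{2m+1}$. In characteristic zero these act spherically on isotropic flags of dimensions $1,2$. For the first two see \cite[\S\,4.4]{AP2}; the third acts spherically on all flag varieties by the Gelfand--Tsetlin branching rule. So $Y$ is spherical by Corollary~\ref{cdef}(a).
\end{proof}

\subsection{Spherical actions on $\IGr_{\max}(V)$}

For $d=8$, triality reduces this case to Proposition~\ref{quad}.

\begin{proposition}\label{spin}
Let $d\ne8$. If $X=\IGr_{\max}(V)$ is spherical, then $H$ lifts or is as in Case \textup{3} or \textup{8} of Table~\textup{\ref{tmain}}. In both cases $X$ is spherical.
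\end{proposition}

\begin{proof}
Let $H$ be of odd type. Intersecting with $v^\perp$ and projecting gives a bijective equivariant morphism $X\to\IGr_{\max}(\overline V)$. Apply Proposition~\ref{spX} to $\overline V$. If Lemma~\ref{lift}(b) applies, then $H$ lifts in $\SO_{d-1}$, hence in $G$. A product of symplectic groups lifts in $\Sp(\overline V)$. By \cite[\S\,6.3]{AP2}, it acts spherically on $\IGr_{\max}(\overline V)$ exactly when it has at most two factors, or three factors two of which are $\Sp_2$. Together with $\sG_2\times\Sp_2$, this gives Case 8.

Now let $V$ be a sum of blocks. By Lemmas \ref{Mblocks} and \ref{lift}, $H$ lifts unless some block is $V_1=\FF^2\otimes(\FF^2)^{[q]}$ with $q>1$. Assume this is so. If $V_1^\perp$ has a block of odd dimension, contract $V_1^\perp$ to a trivial $B$-module of dimension $1$ or $2$; this is impossible ($2<3$). So $d\ge10$. If $V_1^\perp$ has two blocks, contract them to planes and the rest to zero ($4<6$). If $V_1^\perp=\Omega(W)$, contract it to $\Omega(\FF^2)$ ($5<6$). Therefore $V_1^\perp$ is a simple block of even dimension at least $6$. It is not $(\Spin_7,\FF^8)$ ($14<15$), and so we are in Case 3.

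In Case 3, choose $y=U_1\oplus U_2\in X$ with $U_1\subset V_1$ and $U_2\subset\FF^{2l}$. The orbit $Hy$ coincides with the closed $(\SO_4\times\SO_{2l})$-orbit of $y$, so $N=U_1^*\otimes U_2^*$. The torus of $\SL_2$ has two distinct weights on $U_1$. Hence $M$ acts on $N=\FF^l\oplus\FF^l$ as $\SL_l$ with two independent scalars, and $N$ is spherical.
\end{proof}

\subsection{Completion of the classification}

\begin{proposition}
If an intermediate flag variety is spherical, then $H$ lifts.
\end{proposition}

\begin{proof}
By Lemma~\ref{desc} and Proposition~\ref{quad}, it suffices to consider the groups of Cases 1, 2, 4--7. In Cases 1 and 2, contract both blocks to dimension $4$ ($8<9$). In Cases 4 and 5, Table~\ref{tsmall} gives $b(H)<2d-7$. In Case 6, contract $V$ to $\FF^4\otimes\FF^2$ ($8<9$).

In Case 7 with one block, $H$ lifts by Lemma~\ref{lift}(b). With several blocks, choose $\overline F\subset\overline V$ contracting two of them to planes and the rest to zero. Its isotropic lift $F\subset v^\perp$ contracts $V$ to dimension $6$, and the image of $B$ maps injectively to a Borel subgroup of $\Sp_2\times\Sp_2$. This is impossible ($4<5$).
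\end{proof}

\section{Classification in the exceptional case}\label{s:exc}

\begin{proposition}\label{exc}
Theorem~\textup{\ref{main}(c)} holds for exceptional $G$.
\end{proposition}

\begin{proof}
Let $H\ne G$ act spherically on $X$. For $G=\sG_2,\sF_4,\sE_6,\sE_7,\sE_8$ we have $b(H)\ge\dim X\ge5,15,16,27,57$, respectively. We write $\sT$ for a one-dimensional torus. Subgroups generated by a subtorus and the root subgroups of a closed subsystem lift.

In $\sG_2$ and $\sF_4$ the bound forces $H$ to have maximal rank. The only root subsystems that are large enough are the closed subsystems $\sA_2\subset\sG_2$ and $\sB_4,\sD_4\subset\sF_4$, and their images $\widetilde\sA_2$ ($p=3$) and $\sC_4,\widetilde\sD_4$ ($p=2$) under the special isogeny. So $H$ is standard.

In type $\sE$, the group $H$ lies in a proper Levi subgroup or in a reductive maximal connected subgroup. By the classification of the latter \cite{LS,CST} and the bound on $b(H)$, it lies in one of the following groups $K$:
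\[
\sE_6:\ \sA_1\sA_5,\ \sD_5\sT,\ \sF_4,\ \sC_4\ (p\ne2);\qquad
\sE_7:\ \sA_1\sD_6,\ \sA_7,\ \sE_6\sT,\ \sA_1\sF_4;\qquad
\sE_8:\ \sD_8,\ \sA_1\sE_7.
\]
Semisimplification inside $K$ replaces $H$ by a $G$-conjugate, so we may assume that $H$ is $K$-cr. The two subgroups of $\sE_8$ lift, and they act spherically on no flag variety by \cite{Nie}.

Let $K$ be $\sA_1\sA_5$, $\sA_7$, $\sD_5\sT$, or $\sA_1\sD_6$. The projection of $H$ to the large factor gives a completely reducible subgroup of $\SL_6$, $\SL_8$, $\SO_{10}$, or $\SO_{12}$, with $b\ge14$, $27$, $15$, or $25$, respectively. Suppose first that its rank is not maximal. The bounds on $b$ and on the dimension of a faithful module then leave only the types $\sA_4$; $\sA_6$; $\sB_4,\sC_4,\sD_4$; and $\sB_5,\sC_5,\sD_5$, respectively. In each case the natural module is the only nontrivial composition factor. By \S\,\ref{ss:bl}, the projection is the naturally embedded $\SL_{m-1}\subset\SL_m$, or $\SO_{m-1}$ or $\SO_{m-2}$ in $\SO_m$. If the rank is maximal, the projection is the whole factor or a Levi subgroup of corank one with simple derived group. In all cases $H$ is the product of a naturally embedded simple group and a connected reductive subgroup of its centralizer. This centralizer is a torus, possibly multiplied by the factor $\sA_1$ of $K$. Hence $H$ lifts.

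The subgroups $\sF_4$ and $\sC_4$ ($p\ne2$) of $\sE_6$ lift. The latter has no proper reductive subgroup with $b\ge16$. Those of the former are $\sB_4$ and $\sD_4$, which lift, and the two groups of Case 12.

If $K=\sE_6\sT\subset\sE_7$, the projection of $H$ to $\sE_6$ has $b\ge26$. By the above it is $\sE_6$, $\sD_5\sT$, or $\sF_4$. In the first two cases $H$ lifts. In the third case, and also when $K=\sA_1\sF_4$, the group $H$ is $\sF_4$, $\sF_4\sT$, or $\sF_4\sA_1$, and its factor $\sF_4$ lies in a Levi subgroup $\sE_6\sT$. Since $b(H)\le30$, we have $X=\sE_7/P_7$. The point fixed by the corresponding parabolic subgroup has a closed $H$-orbit of dimension at most one. The factor $\sF_4$ acts nontrivially on the normal module, which is therefore not spherical by Proposition~\ref{mod}. So these groups do not occur.

It remains to treat the groups of Case 12. As $b(H)\le20$, the variety $X$ is $\sE_6/P_1$ up to the graph automorphism. It suffices to show that $\widetilde\sD_4$ acts spherically. In the usual coordinates for $\sF_4$, the weights of the tangent space at the base point $y$ are
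\[
\tfrac12(-\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4),\qquad-\varepsilon_1\pm\varepsilon_i\ \ (i=2,3,4),\qquad-\varepsilon_1\ \text{(twice)}.
\]
The roots of $M$ are $\pm\varepsilon_2,\pm\varepsilon_3,\pm\varepsilon_4$. Since $p=2$, the composition factors of $T_yX$ have dimensions $8,2,2,2,1,1$. The closed orbit $Hy$ has dimension $9$, so $N$ has factors of dimensions $2,2,2,1$. Each simple factor of $M$ acts on its own plane, and the center acts nontrivially on the line. Hence $N$ is spherical.
\end{proof}

This completes the proof of Theorem~\ref{main}(c).

\section{Complete reducibility}\label{s:cr}

We now prove Theorem~\ref{main}(b). Let $X$ be $H$-spherical, with $H$ arbitrary. By part (a), the preceding sections apply to $\Hss$.

\subsection{Type $\sA$ with $p\ne2$}

By Lemma~\ref{desc}, the space $\PP(V)$ is $\Hss$-spherical, so each composition factor of $V$ is plain. We show that $\Ext^1_H(V_1,V_2)=0$ for any two composition factors. Self-extensions vanish \cite[II.2.12]{Jan}. If some simple factor acts nontrivially on exactly one of $V_1,V_2$, then its $H^0$ and $H^1$ with coefficients in $\Hom(V_1,V_2)$ vanish by Lemma~\ref{H1}, and we are done. We are also done if $H'$ acts trivially on both, or if $C$ acts on them by different characters.

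In the remaining case, (L2) and Corollary~\ref{selfdual} show that $H'$ acts on $V_1\oplus V_2$ through $K=\SL_m$ with $m\ge3$, and that both modules are twists of minuscule modules. As in Lemma~\ref{H1}, a common twist can be removed. So the highest weights are $\mu$ and $q\nu$, with $\mu,\nu$ fundamental. For $q=1$ apply \cite[II.4.13]{Jan}.

Let $q>1$. Since $\mu$ is a minimal dominant weight, a nonsplit extension would give, after duality if necessary, a module generated by a highest weight vector $w$ of weight $q\nu$ and having radical $L(\mu)$ \cite[II.2.12--2.14]{Jan}. For a simple root $\alpha$, the weight $q\nu-\alpha$ does not occur in $L(\mu)$. Indeed, either its value on $\alpha^\vee$ is $-2$, or its value on $(\alpha+\beta)^\vee$ is $q-1\ge2$ for an adjacent simple root $\beta$. So the Lie algebra of $K$ kills $w$, and hence kills the whole module. This is absurd, because it acts nontrivially on $L(\mu)$.

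\subsection{The other types}

Let $P$ be the parabolic subgroup used to define $\Hss$; we may assume $P\ne G$. Its unipotent radical has a normal series whose quotients are modules for a Levi subgroup. If $H^1(H,E)=0$ for all composition factors $E$ of these modules, then $H$ is conjugate to $\Hss$ and so is $G$-cr. We therefore assume $H^1(H,E)\ne0$ for some $E$ and contradict Lemma~\ref{H1}.

For $G=\Sp(V)$ or $\SO(V)$, take the decomposition (\ref{dec}) for $\Hss$. Then $s\ge1$, and $E$ is a composition factor of one of
\[
W_i\otimes W_j,\quad W_i\otimes W_j^*\quad(i\ne j),\qquad W_i\otimes V_0,\qquad\mathrm S^2W_i\ \text{(symplectic)},\qquad\wedge^2W_i\ \text{(orthogonal)}.
\]
For $\SO_8$ we use triality to assume $X\ne\IGr_{\max}(V)$.

\textit{Case 1: $G=\Sp(V)$, or $\Hss$ is of odd type.}
Here $s=1$. For $X\ne\IGr_{\max}(V)$ this follows from Lemma~\ref{desc} and Proposition~\ref{spP}, the odd type being excluded by the first paragraph of the proof of Proposition~\ref{quad}. For $X=\IGr_{\max}(V)$, two blocks $\Omega(W_i)$ of the symplectic space $V$ or $\overline V$ would contract to $\Omega(\FF^1)\perp\Omega(\FF^1)$ ($2<3$). Since $C$ acts trivially on $E$ and on $V_0$, it acts trivially on $W_1$. By Lemma~\ref{Mblocks} and Proposition~\ref{spP}, we have $G=\Sp(V)$, and $H$ acts on $W_1$ as $\SL_m$ with $m\ge3$. The blocks of $V_0$ are nontrivial and are not linked with $W_1$. Hence $E$ is a composition factor of $\mathrm S^2W_1$, and so is a twist of a simple Weyl module of $\SL_m$. This contradicts Lemma~\ref{H1}.

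\textit{Case 2: $G=\SO(V)$, $V$ is a sum of blocks, and $X\ne\IGr_{\max}(V)$.}
The quadric is spherical. So there are at most two blocks, and they are quadratic and not linked. For $V=\Omega(W)$ we use here that $\Hss$ lifts, together with the result of \cite[\S\,4.4]{AP2} that in characteristic zero a block with spherical quadric is a quadratic block. If $C$ acts trivially on $W_i$, then $H$ acts on $W_i$ as $\SL_m$ with $m\ge3$. If $C$ acts trivially on $W_1\otimes W_2$ or $W_1\otimes W_2^*$, then $\dim C\le1$. In that situation $H'$ again acts on some $W_i$ as $\SL_m$ with $m\ge3$, since otherwise $\dim Z_V=4>\dim C+2$. Thus $E$ is a natural module of $\SL_m$, its dual, or its exterior square. This contradicts Lemma~\ref{H1}.

\textit{Case 3: $G=\SO(V)$, $V$ is a sum of blocks, and $X=\IGr_{\max}(V)$.}
The blocks are as in Lemma~\ref{Mblocks}. The twisted block does not occur, by the proof of Proposition~\ref{spin}. Lemma~\ref{H1} leaves only $p=2$, with $E$ built from $W_i$ and $W_j$ of dimensions $2$ and $1$. Contracting the other blocks to a single plane excludes this ($5<6$).

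\textit{Case 4: $G$ is exceptional.}
If $\Hss$ has maximal rank, then $C$ acts nontrivially on $E$. Otherwise, as $\Hss$ lies in a proper Levi subgroup, the proof of Proposition~\ref{exc} leaves two possibilities for its derived group.

It may be a subsystem subgroup $\sA_5$, $\sA_4\sA_1$, $\sD_4$, $\sD_5$ of $\sE_6$, or $\sA_6$, $\sD_5\sA_1$, $\sD_6$, $\sE_6$ of $\sE_7$. The weights of $E$ come from roots outside the subsystem, so $E$ is minuscule. Also, the factor $\sA_1$ cannot act alone on $E$, because its roots are the only roots orthogonal to $\sA_4$, respectively to $\sD_5$.

Or it may be $\sB_4$ in a Levi subgroup $\sD_5\sT\subset\sE_6$, or $\sB_5$ in a Levi subgroup $\sD_6\sT\subset\sE_7$. Then $E$ is trivial or is the spin module.

Both possibilities contradict Lemma~\ref{H1}. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
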